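\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Ent}{\mathrm H}
\newcommand{\Inf}{\mathrm I}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\kl}{kl}

\title{Sharp Bounds for Traces of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Tr(n,m,k)$ for the largest $t$ such that any $m$ distinct binary vectors of length $n$ show at least $t$ patterns on some $k$ coordinates. For fixed $0<\alpha<1$, Alon, Moshkovitz and Solomon found $\Tr(n,m,\alpha n)$ up to polylogarithmic factors when $m$ is polynomial in $n$, and found its logarithm asymptotically when $m\le 2^{n^{o(1)}}$. We determine it up to a constant factor for all $n\le m\le 2^{n^{c}}$, where $c=c(\alpha)>0$. With $\beta=\log_2(1+\alpha)$,
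$$\Tr(n,m,\alpha n)=\Theta\bigg(m^{\frac1{2-\beta}}\Big(\frac{n}{\log(2m/n)}\Big)^{\frac{1-\beta}{2-\beta}}\bigg).$$
The formula fails when $\sqrt n\ll\log m\ll n$, and for $\alpha$ close to $1$ we show that $\log m=\Theta(\sqrt n)$ is the exact threshold. It gives the correct exponent for every $m=2^{o(n)}$.

The main tool is a ``local'' Kruskal-Katona theorem, which we prove by an entropy argument.
\end{abstract}

\section{Introduction}

The \emph{trace} of a hypergraph $\FF\subseteq 2^{[n]}$ on a vertex set $I$ is the family $\FF_I=\{e\cap I: e\in\FF\}$. Put
$$\Tr(\FF,k)=\max_{|I|=k}|\FF_I|,\qquad \Tr(n,m,k)=\min_{\FF\subseteq 2^{[n]},\ |\FF|=m}\Tr(\FF,k).$$
The study of this function begins with the lemma of Sauer~\cite{Sa}, Perles and Shelah~\cite{Sh}, and Vapnik and Chervonenkis~\cite{VC}, by which $\Tr(n,m,k)=2^k$ as soon as $m>\sum_{i<k}\binom ni$. Constant $k$ was studied by Frankl~\cite{Fr} and by Bukh and Goaoc~\cite{BG}, among others. Values of $m$ close to $2^n$ are the subject of Kahn, Kalai and Linial~\cite{KKL} and of Bourgain, Kahn and Kalai~\cite{BKK}. Li, Ma and Rong~\cite{LMR} give a recent survey.

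We consider $k=\alpha n$. Logarithms are in base $2$, and throughout
$$\beta=\log(1+\alpha).$$
The first bounds for polynomial $m$ are due to Bollob\'as and Radcliffe.

\begin{theo}[Bollob\'as-Radcliffe~\cite{BR}]\label{th:BR}
For a fixed integer $r\ge2$ and fixed $\alpha\in(0,1)$ we have $\Tr(n,n^r,\alpha n)=\Omega(n^{\beta r})$. On the other hand, $\Tr\big(n,\sum_{i\le r}\binom ni,n/2\big)=o(n^r)$.
\end{theo}

They also gave a better exponent for $\alpha<\sqrt2-1$. The correct exponent was found by Alon, Moshkovitz and Solomon, whose bounds are, as far as we know, the best to date.

\begin{theo}[Alon-Moshkovitz-Solomon~\cite{AMS}]\label{th:AMS}
Let $r\ge1$, $\alpha\in(0,1]$ and $\mu=\frac{r+1-\beta}{2-\beta}$. If $r,\alpha^{-1}\le n^{o(1)}$ then $\Tr(n,n^r,\alpha n)=n^{\mu(1+o(1))}$. If $r=O(1)$ and $\alpha^{-1}\le(\log n)^{O(1)}$ then $\Tr(n,n^r,\alpha n)$ is within a polylogarithmic factor of $n^\mu$.
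\end{theo}

Their lower bound loses a factor $(r\log n/\alpha)^{O(r)}$. It therefore does not give the order of magnitude for any fixed $r>1$, and it does not give the exponent when $m=2^{n^{\varepsilon}}$ for a fixed $\varepsilon>0$.

\subsection{Our results}

For $m\ge n$ define
\begin{equation}\label{eq:tau}
\tau=\tau(n,m,\alpha)=m^{\frac1{2-\beta}}\Big(\frac{n}{\log(2m/n)}\Big)^{\frac{1-\beta}{2-\beta}}.
\end{equation}

\begin{theo}[Main result]\label{th:main}
For every $\alpha\in(0,1)$ there are $c,C>0$ and $\gamma\in(0,1]$ such that, for all $n\le m\le 2^{cn}$,
$$c\,\tau\cdot m^{-C(\log m/n)^{\gamma}}\ \le\ \Tr(n,m,\alpha n)\ \le\ C\,\tau\cdot m^{-c\log m/n}.$$
There is an absolute constant $\alpha_0<1$ such that one can take $\gamma=1$ for all $\alpha\ge\alpha_0$.
\end{theo}

Within this range of $m$, the theorem has the following consequences.
\begin{itemize}
\item $\Tr(n,m,\alpha n)=\Theta(\tau)$ uniformly for $\log m\le n^{\gamma/(1+\gamma)}$.
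\item $\Tr(n,m,\alpha n)=o(\tau)$ if $\log m/\sqrt n\to\infty$. For $\alpha\ge\alpha_0$, the estimate $\Theta(\tau)$ holds if and only if $\log m=O(\sqrt n)$.
\item $\Tr(n,m,\alpha n)=\tau^{1+o(1)}$ if and only if $\log m=o(n)$.
\end{itemize}
For fixed $r>1$ the answer is thus $\Theta\big(n^\mu/(\log n)^{(1-\beta)/(2-\beta)}\big)$, which is smaller than $n^\mu$. For example,
$$\Tr(n,n^2,n/2)=\Theta\bigg(\frac{n^{1.7066\ldots}}{(\log n)^{0.2933\ldots}}\bigg).$$

Our second result allows $\alpha$ to depend on $n$, and its range contains that of Theorem~\ref{th:AMS}.

\begin{theo}\label{th:small}
There is an absolute constant $C$ such that if $\alpha\in(0,1)$, $n\le m\le 2^n$ and $\alpha n\ge C\log m$, then
$$\Tr(n,m,\alpha n)\ge(\alpha/2)^{C\nu}\,\tau,\qquad\text{where }\ \nu=\frac{\log m}{\log(\alpha n/\log m)}.$$
Moreover, with $m=n^r$, we have $\Tr(n,m,\alpha n)=n^{\mu(1+o(1))}$ whenever $\log(2/\alpha)=o(\log(n/\log m))$.
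\end{theo}

We have not proved that $\gamma=1$ is admissible for every $\alpha$. For $m=2^{\Theta(n)}$ our bounds on the exponent do not meet, and we do not determine the exponent when $\alpha$ is a fixed negative power of $n$.

\paragraph{A local Kruskal-Katona theorem.}
A hypergraph is \emph{down-closed} if every subset of an edge is an edge. For a nonempty down-closed $\FF$ let
$$Z(\FF)=\sum_{e\in\FF}\alpha^{|e|},\qquad \rho(\FF)=\frac{|\FF|}{Z(\FF)}.$$
Thus $Z(\FF)$ is the expected size of the trace on a random set containing each vertex with probability $\alpha$. A known weighted form of the Kruskal-Katona Theorem says that $Z(\FF)\ge|\FF|^\beta$, that is,
\begin{equation}\label{eq:KK}
|\FF|\ge\rho(\FF)^{1/(1-\beta)},
\end{equation}
with equality for the family of all subsets of a set. We show that about this many edges can be found close to a single small set of vertices.

\begin{theo}[Local Kruskal-Katona Theorem]\label{th:local}
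For all $\alpha,\lambda\in(0,1)$ there are $c,C,\gamma>0$ with the following property. Let $\FF$ be a nonempty down-closed hypergraph with edges of size at most $L$, where $L\ge1$, and let $q\ge C$. Then there are a real $K\in[1,q]$ and a set $S$ of at most $KL$ vertices such that
$$\sum_{e\in\FF}\lambda^{|e\sm S|}\ \ge\ cK\,|\FF|^{-Cq^{-\gamma}}\,\rho(\FF)^{1/(1-\beta)}.$$
Furthermore, $\gamma\to\infty$ as $\alpha,\lambda\to1$.
\end{theo}

This takes the place of the sparse Kruskal-Katona Theorem of~\cite{AMS}. The number of vertices of $\FF$ plays no role, and the factor $K$ compensates for the size of $S$.

\paragraph{Organization.}
Section~\ref{sec:lower} contains the proof of Theorem~\ref{th:local} and both lower bounds. The upper bound is in Section~\ref{sec:upper}, and Section~\ref{sec:app} extends the two applications given in~\cite{AMS}. Two calculus lemmas are proved in the Appendix.

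\paragraph{Proofs overview.}
To prove Theorem~\ref{th:local} we take a uniformly random edge $X$ and a random subset $Y$ of it. We reveal $Y$ on a random block of vertices, and let $S$ consist of the vertices that are now not too unlikely to lie in $X$. Conditioning destroys some of the entropy of $X$ inside the block, and this loss is too large for a sharp bound. We therefore count with a fresh edge $X'$, sampled using only the part of $Y$ in a second block. The entropy that $X'$ loses is at most the mutual information between the two blocks, and a strengthening of~\eqref{eq:KK} contains this very term. What remains of the strengthened inequality pays for the vertices of $X'$ outside $S$. For the trace bound we apply Theorem~\ref{th:local} to the links of $k$ vertices and take a random union of the resulting sets.

Several ingredients are borrowed. The chain rule along a random order is the area theorem of coding theory~\cite{AKB}, and conditioning on a random block is the pinning method of~\cite{Mo,RT}. The passage from a one-variable inequality to Lemma~\ref{le:entropy} follows the pattern of Wyner and Ziv~\cite{WZ}. Occupancy probabilities are used to build containers by Campos and Samotij~\cite{CS}, and Chao and Yu~\cite{CY} treat the Kruskal-Katona Theorem by entropy. Our upper bound uses the construction of~\cite{AMS}, with different parameters and a sharper tail estimate.

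\medskip
We assume $n\ge2$, and $\Tr(n,m,\alpha n)$ means $\Tr(n,m,k)$ with $k=\lfloor\alpha n\rfloor$.

\section{Local Kruskal-Katona and Traces Lower Bound}\label{sec:lower}

Write $\FF[S]=\{e\in\FF:e\subseteq S\}$, let $\FF(v)=\{e\sm\{v\}:v\in e\in\FF\}$ be the link of $v$, and let $\FF-v$ consist of the edges avoiding $v$. Then
\begin{equation}\label{eq:split}
|\FF|=|\FF-v|+|\FF(v)|,\qquad Z(\FF)=Z(\FF-v)+\alpha Z(\FF(v)).
\end{equation}
We denote entropy by $\Ent$, mutual information by $\Inf$, and the binary entropy function by $h$. We use Gibbs' inequality: if $G$ is a random member of $\FF$ and $w$ is a positive function on $\FF$, then
\begin{equation}\label{eq:gibbs}
\Ent(G)+\Ex\log w(G)\le\log\sum_{e\in\FF}w(e).
\end{equation}

We start with four lemmas, the first two of which are proved in the Appendix. Put
$$\theta=\frac{2\alpha}{1+\alpha},\qquad \sigma=\frac{\theta-\beta}{2(1-\beta)},\qquad \chi(p)=\frac{h(\theta p)-\theta p\log(1/\alpha)-\beta h(p)}{1-\beta}.$$

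\begin{lemma}\label{le:chi}
We have $\chi\ge0$ on $[0,1]$ and $\sigma>0$. There is $y_0=y_0(\alpha)\ge1$ such that $\chi(p)\ge\sigma p\log(1/p)$ for $p\le2^{-y_0}$. As $\alpha\to1$, $\sigma\to(1-\ln2)/2$.
\end{lemma}

\begin{lemma}\label{le:ode}
Let $A,t_0>0$ and $1\le y_0\le Q$. Let $U:[0,t_0]\to[0,\infty)$ be non-increasing and continuously differentiable. Then there are $t\in[0,t_0]$ and $y\in[y_0,Q]$ such that
$$y+\frac{A|U'(t)|}{y}\le\frac{U(t)}2+y_0+M,\qquad\text{where }\ M=\Big(\frac{4\pi A}{t_0}\Big)^2+\frac{U(0)}{\exp(Qt_0/(8A))-1}.$$
\end{lemma}

Let $\FF$ be a nonempty down-closed hypergraph on $V$. Let $X$ be a uniformly random edge, and obtain $Y$ by keeping each element of $X$ independently with probability $\theta$. We write $X_v,Y_v$ for the indicators of $v$, and $X_B=X\cap B$, $Y_B=Y\cap B$. Define
$$\Delta=\frac{\Ent(Y)-\log(1/\alpha)\,\Ex|Y|-\beta\Ent(X)}{1-\beta}.$$
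Since $Y\in\FF$, inequality~\eqref{eq:gibbs} with $w(e)=\alpha^{|e|}$ gives
\begin{equation}\label{eq:Delta}
\Ent(X)-\Delta\ge\frac{\log\rho(\FF)}{1-\beta}.
\end{equation}
The next lemma shows in particular that $\Delta\ge0$, which together with~\eqref{eq:Delta} proves~\eqref{eq:KK}.

\begin{lemma}\label{le:entropy}
Let $B\subseteq V$ and order $V\sm B$ linearly. Let $Y_{<v}$ be the part of $Y_{V\sm B}$ preceding $v$. Then
$$\Delta\ge\Inf(Y_B;Y_{V\sm B})+\sum_{v\notin B}\Ex\,\chi\big(\Pr(v\in X\mid Y_B,Y_{<v})\big).$$
\end{lemma}

\begin{proof}
Let $P\subseteq V$ be linearly ordered, and let $G$ be a random variable such that the coins deciding which elements of $P$ are kept are independent of $(X,G)$. Using the order of $P$, put $p_v=\Pr(v\in X\mid G,Y_{<v})$ for $v\in P$. The corresponding probability for $Y$ is $\theta p_v$, so the chain rule gives
\begin{align*}
\Ent(Y_P\mid G)-\log(1/\alpha)\Ex|Y_P|&=\sum_{v\in P}\Ex\big[\beta h(p_v)+(1-\beta)\chi(p_v)\big]\\
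&\ge\beta\Ent(X_P\mid G)+(1-\beta)\sum_{v\in P}\Ex\chi(p_v).
\end{align*}
Here we used $\Ex h(p_v)=\Ent(X_v\mid G,Y_{<v})\ge\Ent(X_v\mid G,X_{<v})$.

Apply this with $(P,G)=(B,X_{V\sm B})$, discarding the nonnegative $\chi$ terms, and with $(P,G)=(V\sm B,Y_B)$. Add the two inequalities. With $J=\Inf(Y_B;X_{V\sm B})$ we have
\begin{align*}
\Ent(Y_B\mid X_{V\sm B})+\Ent(Y_{V\sm B}\mid Y_B)&=\Ent(Y)-J,\\
\Ent(X_B\mid X_{V\sm B})+\Ent(X_{V\sm B}\mid Y_B)&=\Ent(X)-J.
\end{align*}
Hence $\Delta\ge J+\sum_{v\notin B}\Ex\chi(p_v)$. Finally, $J\ge\Inf(Y_B;Y_{V\sm B})$ by data processing.
\end{proof}

\begin{lemma}\label{le:clean}
For every down-closed $\FF$ and $g>0$ there is a vertex set $S$ such that $\FF'=\FF[S]$ satisfies
$|\FF'|-gZ(\FF')\ge|\FF|-gZ(\FF)$, and $|\FF'(v)|>\alpha gZ(\FF'(v))$ for every $v\in S$.
\end{lemma}

\begin{proof}
Delete vertices violating the second condition one at a time. By~\eqref{eq:split}, no deletion decreases the quantity in the first condition.
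\end{proof}

\subsection{Local Kruskal-Katona Theorem}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $X,Y,\Delta$ be as above. Give the vertices independent uniform labels $\xi_v\in[0,1)$, independent of $(X,Y)$. For an interval $J$ write $Y_J=\{v\in Y:\xi_v\in J\}$. All entropies and conditional probabilities below are also conditioned on the labels, and entropies are averaged over the labels. We abbreviate $W\sm\{v\}$ to $W-v$.

For $s\in[0,1]$ define
$$p_v(s)=\Pr\big(v\in X\mid Y_{[0,s)}-v\big),\qquad \phi(s)=\sum_v\Ex\, h(\theta p_v(s)),\qquad \psi(s)=\sum_v\Ex\,\chi(p_v(s)),$$
and put $U(t)=\int_t^1\psi(s)\,ds$. Both $\phi$ and $\psi$ are polynomials in $s$, and $\psi\ge0$. The function $\phi(s)=\sum_v\Ent(Y_v\mid Y_{[0,s)}-v)$ is non-increasing.

\medskip\noindent\emph{Step 1: a lower bound on $\Delta$.}
The variable $p_v(s)$ does not depend on $\xi_v$. The chain rule in the order of the labels therefore gives $\Ent(Y_{[0,b)})=\int_0^b\phi$. By symmetry, the mutual information between the parts of $Y$ in two disjoint intervals of lengths $t$ and $s$ is
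$$i(t,s)=\int_0^t\phi-\int_s^{s+t}\phi.$$
Lemma~\ref{le:entropy}, applied to $B=\{v:\xi_v<b\}$ in the order of the labels, gives
\begin{equation}\label{eq:b}
\Delta\ge i(b,1-b)+U(b)\qquad(0\le b\le1).
\end{equation}
In particular, $U(0)\le\Delta\le\log|\FF|/(1-\beta)$.

Let $\omega=\phi(1/4)-\phi(1/2)$, and fix $t\in[0,1/8]$. If $t>0$ then $[1/4,1/2]$ contains at least $1/(8t)$ non-overlapping intervals of length $t$. So we can choose $s\in[1/4,1/2-t]$ with
\begin{equation}\label{eq:s}
\phi(s)-\phi(s+t)\le8t\omega,
\end{equation}
and for $t=0$ this is trivial. We have $i(t,1-t)\ge i(t,s)$. Moreover,
$$i(\tfrac12,\tfrac12)-i(t,s)=\int_t^{1/2}\phi+\int_s^{s+t}\phi-\int_{1/2}^1\phi\ \ge\ \int_t^{1/4}\big(\phi-\phi(\tfrac12)\big)\ \ge\ \frac\omega8.$$
For the first inequality, subtract $\phi(1/2)$ from all three integrands, which does not change the total, and use monotonicity. Averaging~\eqref{eq:b} for $b=t$ and $b=1/2$, we get
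\begin{equation}\label{eq:slack}
\Delta\ge i(t,s)+\frac{U(t)}2+\frac\omega{16}.
\end{equation}

\noindent\emph{Step 2: resampling.}
Let $W=Y_{[0,t)}$ and $R=Y_{[t,t+s)}$. Using fresh randomness, draw $X'$ from the conditional distribution of $X$ given $R$. Then $X'$ is uniform on $\FF$, and it is conditionally independent of $W$ given $R$. Hence
\begin{equation}\label{eq:resample}
\Ent(X'\mid W)\ge\Ent(X)-\Inf(R;W)=\Ent(X)-i(t,s).
\end{equation}
Fix $y\ge y_0$, put $K=2^y/(1-\theta)$, and define
$$S=\{v:\Pr(v\in X\mid W)>1/K\}.$$
This set is determined by $W$ and the labels. Since $|X|\le L$, we have $|S|\le KL$.

\medskip\noindent\emph{Step 3: few vertices of $X'$ lie outside $S$.}
Put
$$a_v=\Pr(v\in X\mid W-v),\qquad b_v=\Pr(v\in X\mid R-v),\qquad f_v=\Pr(v\in X\mid W-v,R-v).$$
Note that $a_v=p_v(t)$. Observing that $v\notin Y$ changes a probability $p$ of the event $v\in X$ to $(1-\theta)p/(1-\theta p)$, which lies in $[(1-\theta)p,p]$. Consequently
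$$\Pr(v\in X\mid W)\ge(1-\theta)a_v,\qquad \Pr(v\in X\mid R)\le X_v+b_v.$$
Let $1_v$ be the indicator of $a_v\le2^{-y}$. By the first inequality, $v\notin S$ implies $1_v=1$. By the second,
$$\Pr(v\in X'\sm S)\le\Ex\big[\Pr(v\in X\mid R)\,1_v\big]\le\Ex\big[(X_v+b_v)1_v\big].$$

Let $\kl$ denote binary relative entropy. The standard comparison with Hellinger distance gives $\kl(u\|z)\ge(\sqrt z-\sqrt u)^2$, which is at least $z/12$ when $u\le z/2$. Thus
$$b_v\le2f_v+\frac{12}\theta\kl(\theta f_v\|\theta b_v).$$
Since $1_v$ is determined by $W-v$ and the labels, $\Ex[X_v1_v]=\Ex[f_v1_v]=\Ex[a_v1_v]$. Lemma~\ref{le:chi} gives $a_v1_v\le\chi(a_v)/(\sigma y)$. Also
$$\sum_v\Ex\kl(\theta f_v\|\theta b_v)=\sum_v\big[\Ent(Y_v\mid R-v)-\Ent(Y_v\mid W-v,R-v)\big]=\phi(s)-\phi(s+t).$$
Summing over $v$ and using~\eqref{eq:s}, we obtain
\begin{equation}\label{eq:outside}
\Ex|X'\sm S|\le\frac{3\psi(t)}{\sigma y}+\frac{96t\omega}\theta.
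\end{equation}

\noindent\emph{Step 4: the choice of $t$ and $y$.}
Put
$$\Lambda=\log(1/\lambda),\qquad A=\frac{3\Lambda}\sigma,\qquad t_0=\min\Big\{\frac18,\frac\theta{1536\Lambda}\Big\},\qquad \gamma=\frac{t_0}{8A}.$$
For $t\le t_0$ we have $96\Lambda t/\theta\le1/16$. Combining \eqref{eq:Delta}, \eqref{eq:slack}, \eqref{eq:resample} and~\eqref{eq:outside} therefore gives
$$\Ent(X'\mid W)-\Lambda\,\Ex|X'\sm S|\ \ge\ \frac{\log\rho(\FF)}{1-\beta}+\frac{U(t)}2-\frac{A|U'(t)|}y.$$
Let $Q=\log((1-\theta)q)$, which is at least $y_0$ if $C$ is large. Choose $t$ and $y$ by Lemma~\ref{le:ode}. Then $1\le K\le q$, and the right-hand side above is at least
$$\frac{\log\rho(\FF)}{1-\beta}+\log K-O\big(1+q^{-\gamma}\log|\FF|\big),$$
with an implied constant depending only on $\alpha$ and $\lambda$.

The left-hand side is an average over the labels and $W$. Fix values of these for which it is at least its average. This fixes $S$, and~\eqref{eq:gibbs}, applied to the conditional distribution of $X'$ with $w(e)=\lambda^{|e\sm S|}$, gives the required bound.

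Finally, as $\alpha,\lambda\to1$ we have $\Lambda\to0$, while $\sigma$ tends to a positive limit and eventually $t_0=1/8$. Hence $\gamma\to\infty$.
\end{proof}

\subsection{Tight lower bound for traces}

By the compression argument of Alon~\cite{Al} and Frankl~\cite{Fr}, the minimum defining $\Tr(n,m,k)$ is attained by a down-closed hypergraph. For such a hypergraph $\FF_I=\FF[I]$. We first show that a small trace forces many links with large $\rho$.

\begin{lemma}\label{le:links}
Let $\FF\subseteq2^{[n]}$ be down-closed with $m\ge n$ edges. Put $k=\lfloor\alpha n\rfloor$, $T=\Tr(\FF,k)$ and $L=\lceil2\log(2m/k)\rceil+2$. Suppose that $L\le k/2$ and $T\le m/4$. Then there is a down-closed $\FF'\subseteq\FF$, with edges of size at most $L$, in which at least $k$ vertices $v$ have a nonempty link satisfying
$$\rho(\FF'(v))\ge\Gamma:=\frac{\alpha m}{4T}\exp(-2L^2/k).$$
\end{lemma}

\begin{proof}
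A vertex of an edge of size greater than $L$ lies in at least $2^{L-1}$ edges of size at most $L$. Since $L\ge4$, the number of such vertices is at most $Lm/2^{L-1}\le2m/2^{L/2}\le k$. So at most $T$ edges have size greater than $L$. Delete them, and call the result $\FF_1$. Then $|\FF_1|\ge3m/4$.

A uniformly random $k$-set contains a given set of size $j\le L$ with probability
$$\prod_{i<j}\frac{k-i}{n-i}\ge\Big(\alpha-\frac Ln\Big)^j\ge\alpha^j\Big(1-\frac Lk\Big)^L\ge\alpha^j\exp(-2L^2/k).$$
Hence $Z(\FF_1)\le T\exp(2L^2/k)$. Apply Lemma~\ref{le:clean} to $\FF_1$ with $g=\Gamma/\alpha$. The resulting $\FF'=\FF_1[S]$ has at least $3m/4-m/4>T$ edges, so $|S|>k$. Every $v\in S$ has the required link.
\end{proof}

The next lemma combines sets found in different links.

\begin{lemma}\label{le:union}
Let $\FF\subseteq2^{[n]}$ have edges of size at most $L$, where $L\ge1$. Let $\eta\in(0,1)$ and $0<\lambda\le(1-\eta)k/n$. Suppose that for each of $k$ vertices $v$ there are $K_v\ge1$ and a set $S_v$ with
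$$|S_v|\le K_vL\le\frac{\eta k}8\qquad\text{and}\qquad\sum_{e\in\FF(v)}\lambda^{|e\sm S_v|}\ge K_vD.$$
Then $|\FF[I]|\ge\eta^2kD/(32L)$ for some set $I$ of at most $k$ vertices.
\end{lemma}

\begin{proof}
\emph{Mark} each of the $k$ vertices $v$ with probability $z_v=\eta/(8K_vL)$, and \emph{select} each vertex of $[n]$ with probability $\lambda$, all independently. Let $I$ be the union of the selected vertices and the sets $S_v\cup\{v\}$ for marked $v$.

For an edge $e$ containing one of the $k$ vertices $v$, let $E_{e,v}$ be the event that $v$ is the only marked vertex of $e$ and all of $e\sm(S_v\cup\{v\})$ is selected. The sum of the marking probabilities in $e$ is at most $1/8$, so
$$\Pr(E_{e,v})\ge\tfrac12z_v\lambda^{|e\sm(S_v\cup\{v\})|}.$$
On this event $e\subseteq I\subseteq e\cup S_v\cup I'$, where $I'$ is the set contributed by the choices at vertices outside $e$. The set $I'$ is independent of $E_{e,v}$, and
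$$|e\cup S_v|\le\frac{\eta k}4,\qquad \Ex|I'|\le\lambda n+\sum_u z_u\cdot2K_uL\le\Big(1-\frac{3\eta}4\Big)k.$$
By Markov's inequality,
$$\Pr(|I|\le k\mid E_{e,v})\ge1-\frac{1-3\eta/4}{1-\eta/4}\ge\frac\eta2.$$
For fixed $e$ the events $E_{e,v}$ are disjoint. Therefore
$$\Ex\big[|\FF[I]|\cdot1_{\{|I|\le k\}}\big]\ge\frac\eta4\sum_vz_vK_vD=\frac{\eta^2kD}{32L}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Implied constants depend on $\alpha$. Let $\FF$ be down-closed with $m$ edges, and use the notation of Lemma~\ref{le:links}. Since $\tau\le m$, we may assume $T\le m/4$. Put
$$\lambda=\alpha^2,\qquad\eta=\frac{1-\alpha}2,\qquad q=\frac{\eta k}{8L}.$$
We have $L=O(\log(2m/n))$, and so $q=\Omega(n/\log m)$. If $c$ is small enough then $n\le m\le2^{cn}$ forces $n$ and $q$ to be large. In particular $L\le k/2$, $\lambda\le(1-\eta)k/n$, and Theorem~\ref{th:local} applies with this $q$.

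Apply Theorem~\ref{th:local} to $k$ of the links given by Lemma~\ref{le:links}. This verifies the hypothesis of Lemma~\ref{le:union} for $\FF'$ with
$$D=\Omega\big(m^{-O(q^{-\gamma})}\,\Gamma^{1/(1-\beta)}\big).$$
Hence $T=\Omega(nD/L)$. Raising this to the power $1-\beta$ and substituting $\Gamma$ gives
$$T^{2-\beta}=\Omega\Big(m\,(n/L)^{1-\beta}\cdot m^{-O(q^{-\gamma})}\exp(-2L^2/k)\Big).$$
Here $m(n/L)^{1-\beta}=\Omega(\tau^{2-\beta})$ and $\exp(-2L^2/k)=m^{-O(\log m/n)}$. This is the required bound with exponent $\min\{\gamma,1\}$. By the last assertion of Theorem~\ref{th:local}, that exponent equals $1$ when $\alpha$ is close enough to $1$.
\end{proof}

\subsection{Small values of $\alpha$}

The constants in Theorem~\ref{th:local} deteriorate as $\alpha\to0$. The following elementary substitute is uniform in $\alpha$.

\begin{lemma}\label{le:elem}
Let $\FF$ be a nonempty down-closed hypergraph with at most $m$ edges, all of size at most $L$, where $L\ge1$. Let $q\ge2$. Then there are $K\in[1,q]$ and a set $S$ of at most $KL$ vertices with
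$$|\FF[S]|\ge K\big(\alpha^{1+\log m/\log q}\rho(\FF)\big)^{1/(1-\beta)}.$$
\end{lemma}

\begin{proof}
Start with $\GG=\FF$, and suppose some vertex $v$ has $0<|\GG(v)|\le|\GG|/q$. By~\eqref{eq:split}, either $\rho(\GG-v)\ge\rho(\GG)$ or $\rho(\GG(v))\ge\alpha\rho(\GG)$. Replace $\GG$ by $\GG-v$ in the first case and by $\GG(v)$ otherwise, and repeat. We pass to a link at most $\log m/\log q$ times. So we end with a down-closed $\GG\subseteq\FF$ having at most $qL$ non-isolated vertices and
$$\rho(\GG)\ge g:=\alpha^{\log m/\log q}\rho(\FF).$$

Let $S$ be given by Lemma~\ref{le:clean} for $\GG$ and $g$. Then $|S|\le qL$, and $\GG[S]$ and the links of all its vertices have $\rho\ge\alpha g$. By~\eqref{eq:KK}, each of these hypergraphs has at least $(\alpha g)^{1/(1-\beta)}$ edges. Summing degrees shows that $K=\max\{1,|S|/L\}$ works.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{th:small}]
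Implied constants are now absolute. Use the notation of Lemma~\ref{le:links}, and again assume $T\le m/4$. Take $\eta=1/2$, $\lambda=k/(2n)$ and $q=k/(16L)$. If $C$ is large then $L\le2\log m$ and $q\ge\alpha n/(64\log m)\ge2$, and also
$$\nu\ge1,\qquad \frac{\log m}{\log q}\le2\nu,\qquad \frac{L^2}k\le8\nu,\qquad L=O\Big(\frac{\log(2m/n)}\alpha\Big).$$
Lemmas~\ref{le:links}, \ref{le:elem} and~\ref{le:union} give $T\ge\frac k{128L}(\alpha^{1+2\nu}\Gamma)^{1/(1-\beta)}$. Hence
$$T^{2-\beta}\ge\frac m4\Big(\frac k{128L}\Big)^{1-\beta}\alpha^{2+2\nu}\exp(-16\nu)\ge(\alpha/2)^{O(\nu)}\tau^{2-\beta}.\qedhere$$
\end{proof}

\section{Upper Bound}\label{sec:upper}

The following statement contains the upper bound in Theorem~\ref{th:main}. Implied constants in its proof depend only on $\delta$.

\begin{theo}\label{th:upper}
For every $\delta\in(0,1)$ there are $c,C>0$ such that, if $0<\alpha\le1-\delta$ and $n\le m\le2^{cn}$, then $\Tr(n,m,\alpha n)\le C\tau\, m^{-c\alpha\log m/n}$.
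\end{theo}

We need an exponential moment estimate for the trace of one random cube.

\begin{lemma}\label{le:moment}
Let $\alpha\le1-\delta$ and $4\le x\le n$. Let $N$ be the size of the intersection of a uniformly random $x$-subset of $[n]$ with a fixed set of size $k\le\alpha n$. Put
$$M=(1+\alpha)^x\exp\Big(-\frac{\delta\alpha x^2}{64n}\Big),\qquad\kappa=\frac{\delta x}{8\cdot2^x}.$$
Then $\Ex\exp(\kappa2^N)\le1+O(\kappa M)$.
\end{lemma}

\begin{proof}
For $i<k$ we have $\frac{k-i}{n-i}\le\alpha\exp(-\delta i/(\alpha n))$. So, with $J$ binomial with parameters $x$ and $\alpha/(1+\alpha)$,
$$\Ex\,2^N=\sum_{j\le k}\binom xj\prod_{i<j}\frac{k-i}{n-i}\le(1+\alpha)^x\,\Ex\exp\Big(-\frac\delta{\alpha n}\binom J2\Big).$$
If $\alpha x<8$ this is at most $(1+\alpha)^x\le2M$. Otherwise, Chernoff's bound gives $\Pr(J<\alpha x/4)\le\exp(-\alpha x/16)$, and outside this event $\binom J2\ge\alpha^2x^2/64$. In both cases $\Ex\,2^N\le2M$.

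As $\exp z\le1+z\exp z$, it suffices to show that $\Ex[2^N\exp(\kappa2^N)]=O(M)$. If $N\le x-\log x$ then $\kappa2^N\le1$, so these values contribute $O(M)$. Put $j=\lceil x-\log x\rceil\ge x/2$. We have $\Pr(N\ge j)\le\binom xj\alpha^j\le x^{\log x}\alpha^j$. Since $\theta\le1-\delta/2$,
$$2^x\alpha^j=2^{x-j}\theta^j(1+\alpha)^j\le x\exp(-\delta x/4)(1+\alpha)^x.$$
Always $\exp(\kappa2^N)\le\exp(\delta x/8)$. So the values $N\ge j$ contribute at most
$$x^{1+\log x}\exp(-\delta x/8)(1+\alpha)^x=O(M).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Put $d=m/n$, $u=\log(2d)$ and $x_0=\log(du)/(2-\beta)$. Then $\frac12\log d\le x_0\le2u$ and
\begin{equation}\label{eq:balance}
\tau=\frac{n2^{x_0}}u=m\,2^{-(1-\beta)x_0}.
\end{equation}
Define
$$g=\frac{\delta\alpha x_0^2}{64n},\qquad x=\max\{4,\lceil x_0-g/4\rceil\},\qquad\ell=\lceil4m/2^x\rceil.$$
For small $c$ we have $0.9x_0\le x\le6u$, $x=\Omega(u)$ and $0\le x-(x_0-g/4)\le4$. Also $2^x\le16du\le4m$, so $\ell\le8m/2^x$. Let $S_1,\dots,S_\ell$ be independent uniformly random $x$-subsets of $[n]$, and let $\FF$ consist of all their subsets.

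We first bound $|\FF|$ from below. Since $d\le2^{2x_0}/u\le8^x/u$, we have $\ell\le48\cdot4^xn/x$. A given set of size at least $x/2$ therefore lies in some $S_i$ with probability at most
$$\ell(x/n)^{x/2}\le48(256x/n)^{x/4}\le1/4,$$
using $x\ge4$ and the smallness of $c$. There are at least $\ell2^{x-1}\ge2m$ pairs $(i,e)$ with $e\subseteq S_i$ and $|e|\ge x/2$. In expectation, at most a quarter of them have $e$ contained in another $S_{i'}$. By Markov's inequality, $|\FF|\ge m$ with probability at least $1/2$.

For a fixed $k$-set $I$ we have $|\FF_I|\le\sum_i2^{|S_i\cap I|}$. By Lemma~\ref{le:moment} and the exponential Markov inequality, for a suitable constant $C'$ this sum exceeds $C'\ell M+n/\kappa$ with probability at most $\exp(-n)$. As $2^n\exp(-n)<1/2$ for $n\ge3$, some choice of $\FF$ has at least $m$ edges and
$$\Tr(\FF,k)=O\big(\ell M+n2^x/x\big).$$
By~\eqref{eq:balance},
$$n2^x/x=O(\tau2^{-g/4}),\qquad \ell M\le8m\,2^{-(1-\beta)x-0.81g}=O(\tau2^{-g/4}).$$
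Finally, $g=\Omega(\alpha\log^2d/n)$ and $\log^2m\le2\log^2d+2\log^2n$. Hence $2^{-g/4}=O(m^{-c\alpha\log m/n})$ for small $c$. Any $m$ edges of $\FF$ form the required hypergraph.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{th:small}]
We have $\log\tau=\mu\log n-O(\log\log m)$ and $\mu\log n\ge\frac12\log m$. The hypothesis implies that $\alpha n/\log m\to\infty$ and $\nu\log(2/\alpha)=o(\log m)$, which gives the lower bound. For the upper bound, pass to a subsequence on which $\alpha$ is bounded away from $1$ or tends to $1$. In the first case use Theorem~\ref{th:upper}. In the second, $\mu=(1-o(1))r$ and the trivial bound $m$ suffices.
\end{proof}

\section{Applications}\label{sec:app}

A set of points \emph{separates} a family of sets if any two members of the family differ on one of the points. The two applications in~\cite{AMS}, to separating halfspaces and to independent sets, extend to all subexponential sizes.

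\begin{prop}
Let $n\le m=2^{o(n)}$.
\begin{enumerate}
\item If $n$ points separate a family of $m$ sets, then some $o(n)$ of the points separate a subfamily of size $(mn)^{1/2-o(1)}$.
\item Every $n$-vertex graph with $m$ independent sets has an induced subgraph on $o(n)$ vertices with at least $(mn)^{1/2-o(1)}$ independent sets.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{th:small} with $\alpha=1/\log(n/\log m)$, noting that $\mu\ge(r+1)/2$. For the first part, take the hypergraph that the sets cut out on the points, and keep one set for each member of the trace. For the second, take the hypergraph of independent sets. Its trace on $I$ consists of the independent sets inside $I$.
\end{proof}

\appendix
\section{Proof of Auxiliary Lemmas}

\begin{proof}[Proof of Lemma~\ref{le:chi}]
Direct substitution gives $\chi(0)=\chi(1/2)=\chi'(1/2)=0$, and
$$(1-\beta)\ln2\cdot\chi''(p)=\frac{\beta-\theta+\theta(1-\beta)p}{p(1-p)(1-\theta p)}.$$
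The function $2-2/z-\log z$ vanishes at $z=1$ and $z=2$, and on $[1,2]$ it first increases and then decreases. Taking $z=1+\alpha$ shows that $\theta>\beta$, so $\sigma>0$.

The numerator above is increasing in $p$ and negative at $0$. At $p=1/2$ it equals $(\beta-\alpha)/(1+\alpha)$, which is positive by concavity of the logarithm. So for some $p_0<1/2$ the function $\chi$ is concave on $[0,p_0]$ and convex on $[p_0,1]$. It is nonnegative on $[p_0,1]$ because $\chi(1/2)=\chi'(1/2)=0$, and then on $[0,p_0]$ by concavity.

As $p\to0$ we have $\chi(p)=(2\sigma+o(1))\,p\log(1/p)$, which gives $y_0$. Finally, $2\sigma=1-(1-\theta)/(1-\beta)$, and $(1-\theta)/(1-\beta)\to\ln2$ as $\alpha\to1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:ode}]
Put $y(u)=\min\{Q,\max\{y_0,u/4\}\}$, so that $y(u)\le u/4+y_0$. If the conclusion fails for $y=y(U(t))$ at every $t$, then
$$-A\,U'(t)>y(U(t))\big(U(t)/4+M\big)\qquad(0\le t\le t_0).$$
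For $u\le4Q$ we have $y(u)(u/4+M)\ge u^2/16+M$, and for $u\ge4Q$ we have $y(u)=Q$. Separating variables,
$$t_0<\int_0^\infty\frac{A\,du}{u^2/16+M}+\int_0^{U(0)}\frac{A\,du}{Q(u/4+M)}=\frac{2\pi A}{\sqrt M}+\frac{4A}Q\ln\Big(1+\frac{U(0)}{4M}\Big).$$
By the choice of $M$, each of the last two terms is at most $t_0/2$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} N. Alon, On the density of sets of vectors, {\em Discrete Math.} 46 (1983), 199--202.
\bibitem{AMS} N. Alon, G. Moshkovitz and N. Solomon, Traces of hypergraphs, arXiv:1804.10717.
\bibitem{AKB} A. Ashikhmin, G. Kramer and S. ten Brink, Extrinsic information transfer functions: model and erasure channel properties, {\em IEEE Trans. Inform. Theory} 50 (2004), 2657--2673.
\bibitem{BR} B. Bollob\'as and A. J. Radcliffe, Defect Sauer results, {\em J. Combin. Theory Ser. A} 72 (1995), 189--208.
\bibitem{BKK} J. Bourgain, J. Kahn and G. Kalai, Influential coalitions for Boolean functions, arXiv:1409.3033.
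\bibitem{BG} B. Bukh and X. Goaoc, Shatter functions with polynomial growth rates, arXiv:1701.06632.
\bibitem{CS} M. Campos and W. Samotij, Towards an optimal hypergraph container lemma, arXiv:2408.06617.
\bibitem{CY} T.-W. Chao and H.-H. H. Yu, Kruskal-Katona-type problems via the entropy method, {\em J. Combin. Theory Ser. B} 169 (2024).
\bibitem{Fr} P. Frankl, On the trace of finite sets, {\em J. Combin. Theory Ser. A} 34 (1983), 41--45.
\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on Boolean functions, {\em Proc. 29th FOCS}, 1988.
\bibitem{LMR} M. Li, J. Ma and M. Rong, Recent advances in arrow relations and traces of sets, arXiv:2507.23375.
\bibitem{Mo} A. Montanari, Estimating random variables from random sparse observations, {\em European Trans. Telecommun.} 19 (2008), 385--403.
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, {\em Proc. 23rd SODA}, 2012.
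\bibitem{Sa} N. Sauer, On the density of families of sets, {\em J. Combin. Theory Ser. A} 13 (1972), 145--147.
\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, {\em Pacific J. Math.} 41 (1972), 247--261.
\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, {\em Theory Probab. Appl.} 16 (1971), 264--280.
\bibitem{WZ} A. D. Wyner and J. Ziv, A theorem on the entropy of certain binary sequences and applications I, {\em IEEE Trans. Inform. Theory} 19 (1973), 769--772.
\end{thebibliography}
\end{document}
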